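\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{One relay for $K$ users: The approximate capacity region of the symmetric interference relay channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The symmetric interference relay channel (IRC), in which one causal full-duplex relay assists $K$ transmitter-receiver pairs, is studied. Its sum generalized degrees of freedom (GDoF) are known for $K=2$. In this work the whole capacity region is treated, for every $K$ and all link strengths. The capacity region of the linear deterministic IRC is shown to be an explicit polytope. The same polytope gives the GDoF region of the Gaussian IRC. It approximates the Gaussian capacity region within $O(\omega+\log K)$ bits per user outside an outage set of relative measure $O(2^{-\omega})$. Without any outage set, the gap is $O((1+g/\delta)\log K)$, where $g$ is the larger of the direct and cross link strengths in bits and $\delta>0$ is their difference. For $K\ge3$ the order $g/\delta$ is attained, so the outage set cannot be removed.
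\end{abstract}

\section{Introduction}
A relay placed in an interference-limited network hears a mixture of all transmissions, and its signal reaches all receivers. It is natural to ask how much each user gains from such a node, and whether this gain has to be divided when more users join.

The interference relay channel (IRC) with two users was introduced in \cite{SE}. For the symmetric Gaussian IRC, Chaaban and Sezgin \cite{CS} found the sum generalized degrees of freedom (GDoF) when the source-relay link is weaker than the cross link. Gherekhloo, Chaaban, and Sezgin \cite{GCS} settled the complementary regime by combining compute-forward (CF), decode-forward (DF), and cooperative interference neutralization (CN). Constant-gap results are available for related two-user models, in which the relay hears only one source \cite{BPY}, operates out of band \cite{TY,ZY}, or knows the messages in advance \cite{DRDT}.

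For more users, a causal relay does not increase the degrees of freedom of a generic time-varying network \cite{CJ}, although a cognitive relay does \cite{CS2}. Without a relay, the sum GDoF of the symmetric $K$-user interference channel (IC) was found by Jafar and Vishwanath \cite{JV}. Ordentlich, Erez, and Nazer \cite{OEN} approximated its sum capacity within a constant gap outside an outage set. We are not aware of a GDoF characterization for $K\ge3$ users with a causal in-band relay.

In this work, the main theorem of \cite{GCS} is extended from two users to any number of users, from the sum rate to the whole region, and from GDoF to a bounded gap. We also determine the order of the gap in the worst case over the gains.

As in \cite{GCS}, we start from the linear deterministic (LD) model \cite{ADT}. The converse adapts the cancellation of interference entropies of El Gamal and Costa \cite{EGC}. For achievability, the relay applies one generic linear filter, and the users send private signals \cite{HK}, aligned signals \cite{JV}, and individual signals. In the Gaussian case we use lattice layers \cite{NG,JV}, the three relaying strategies of \cite{GCS}, and the decoding of two integer combinations from \cite{OEN}.

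Section~\ref{s:model} gives the model and Section~\ref{s:main} states the results. Sections~\ref{s:ubld} and~\ref{s:achld} contain the upper bounds and the transmission scheme for the LD-IRC. Sections~\ref{s:ubg} and~\ref{s:achg} treat the Gaussian IRC.

\emph{Notation}: Logarithms are binary, except that entropies in the LD model are measured in field symbols. We write $(x)^+=\max\{x,0\}$, and $[A\ B]$ and $[A;B]$ for horizontal and vertical stacking. Floors act componentwise. All constants in $O(\cdot)$ are absolute. A region $\mathcal A$ is \emph{within $\Delta$ of} $\mathcal B$ if $R\in\mathcal A$ implies $((R_j-\Delta)^+)_j\in\mathcal B$.

\section{System Model}\label{s:model}
There are $K\ge2$ pairs. Transmitter $j$ (Tx$j$) has a uniform message $W_j$ of rate $R_j$ for receiver $j$ (Rx$j$), and the messages are independent. In channel use $t=1,\dots,N$, the relay and Rx$j$ observe
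\begin{align*}
y_r[t]&=h_s\sum_{l}x_l[t]+z_r[t],\\
y_j[t]&=h_dx_j[t]+h_c\sum_{l\ne j}x_l[t]+h_rx_r[t]+z_j[t].
\end{align*}
The noises are independent $\mathcal N(0,1)$ variables, and $x_r[t]$ is a function of $y_r[1],\dots,y_r[t-1]$. Every node has average power at most $1$, the actual power being absorbed into the gains. As in \cite{GCS}, the gains are positive and no link is below the noise level. We write
\[
h_d=2^{m_d},\quad h_c=2^{m_c},\quad h_r=2^{m_r},\quad h_s=2^{m_s},\qquad m=(m_d,m_c,m_r,m_s)\ge0,
\]
and put $\delta=|m_d-m_c|$ and $\theta=2^{-\delta}$.

The capacity region $\cC_{\rm G}(m)$ is the closure of the set of rate tuples achievable with vanishing error probability. The GDoF region is the limit of $\cC_{\rm G}(m)/m_d$ as $m_d\to\infty$ along $m=m_d(1,\alpha,\beta,\gamma)$.

\subsection{Linear Deterministic Model}
Let $n=(n_d,n_c,n_r,n_s)$ be nonnegative integers with maximum $q$, and let $p$ be a prime. Signals lie in $\F_p^q$. Input entries are numbered from the top and output entries from the bottom. Let $H_\ell$ be the symmetric $q\times q$ matrix with ones in the positions $(i,i')$ with $i+i'=\ell+1$ and zeros elsewhere. It places the top $\ell$ input levels on the lowest $\ell$ output levels. The LD-IRC is
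\[
y_r=H_{n_s}\sum_lx_l,\qquad y_j=H_{n_d}x_j+H_{n_c}\sum_{l\ne j}x_l+H_{n_r}x_r .
\]
For $K=p=2$ this is the model of \cite{GCS}. We write $G=H_{n_d}-H_{n_c}$.

\section{Summary of the Main Results}\label{s:main}
For a real vector $n\ge0$, put $g=\max\{n_d,n_c\}$, $g_r=\max\{g,n_r\}$, $g_s=\max\{g,n_s\}$, $\mu=\min\{n_r,n_s\}$, and
\begin{align*}
u&=\max\{n_d,\mu\},\\
\sigma&=\min\{g_r+g_s-n_c,\ g+g_r,\ g+g_s,\ 2g-n_c+\mu\},\\
\eta_1&=\max\big\{g,\ \max\{n_c,n_r\}+\max\{n_c,n_s\}\big\}-n_c,\\
\eta_2&=\max\{n_c,\ g-n_c+\mu\},\qquad \eta=\min\{\eta_1,\eta_2\}.
\end{align*}
Let $\cP(n)$ be the set of all $R\ge0$ such that, for all $i\ne j$ and all $J\subseteq\{1,\dots,K\}$ with $|J|\ge2$,
\begin{align}
R_i&\le u,\label{p1}\\
R_i+R_j&\le2\eta,\label{p2}\\
2R_i+R_j&\le\sigma+\eta,\label{p3}\\
\textstyle\sum_{l\in J}R_l&\le\sigma+(|J|-2)g.\label{p4}
\end{align}
In the Gaussian model these quantities are evaluated at $m$. In this notation, the known two-user result reads as follows. It is not used in our proofs.

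\begin{theorem}[two users \cite{CS,GCS}]\label{t:old}
For $K=2$ and $\alpha\ne1$, the sum GDoF is $D_2=\min\{2u,2\eta,\sigma\}$, evaluated at $(1,\alpha,\beta,\gamma)$. For $\alpha=1$ it is $\max\{1,\min\{\beta,\gamma\}\}$.
\end{theorem}

\subsection{Capacity Region of the LD-IRC}
\begin{theorem}[$K$-user LD-IRC]\label{t:ld}
For all $K$ and $p$, the capacity region is $\cP(n)$ if $n_d\ne n_c$. If $n_d=n_c$, it is the simplex $\{R\ge0:\sum_jR_j\le u\}$.
\end{theorem}

\subsection{Approximate Capacity Region of the Gaussian IRC}
Let $Q=2^{(g-\sigma/2)^+}$. For $\omega\ge1$, call $m$ \emph{$\omega$-regular} if $\theta\le1-2^{-\omega}$ and
\[
|a\theta-b|>2^{-\omega}/Q\quad\text{for all integers }1\le a\le2^{-\omega}Q\text{ and }b\ge1 .
\]

\begin{theorem}[$K$-user Gaussian IRC]\label{t:g}
The following hold for every $K\ge2$.
\begin{enumerate}
\item[(a)] $\cC_{\rm G}(m)$ is within $O(1)$ of $\cP(m)$.
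\item[(b)] If $\delta>0$, then $\cP(m)$ is within $O((1+g/\delta)\log K)$ of $\cC_{\rm G}(m)$.
\item[(c)] If $m$ is $\omega$-regular, then $\cP(m)$ is within $O(\omega+\log K)$ of $\cC_{\rm G}(m)$. For fixed $h_c,h_r,h_s$ and a fixed sign of $h_d-h_c$, the irregular values of $\theta$ fill a fraction $O(2^{-\omega})$ of each interval $[2^{-k-1},2^{-k}]$, $k\ge0$.
\item[(d)] If $\delta=0$, then $\cC_{\rm G}(m)$ contains the simplex $\{R\ge0:\sum_jR_j\le u\}$ and is within $O(1)$ of it.
\end{enumerate}
\end{theorem}

For fixed $\alpha\ne1$, the ratio $g/\delta=\max\{1,\alpha\}/|1-\alpha|$ is a constant. The gap in (b) is then independent of the SNR and of the relay links.

\begin{corollary}[GDoF region]\label{c:gdof}
For $\alpha\ne1$ the GDoF region is $\cP(1,\alpha,\beta,\gamma)$, and the sum GDoF is
\begin{equation}\label{e:DK}
D_K=\min\Big\{\tfrac K2D_2,\ D_2+(K-2)\max\{1,\alpha\}\Big\}.
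\end{equation}
For $\alpha=1$ the region is $\{d\ge0:\sum_jd_j\le\max\{1,\min\{\beta,\gamma\}\}\}$.
\end{corollary}
\begin{proof}
The regions follow from Theorem~\ref{t:g}, since $\cP$ is homogeneous. By symmetry the sum is maximized at equal rates, where \eqref{p3} follows from \eqref{p2} and \eqref{p4}. If $\sigma\le2g$, the tightest case of \eqref{p4} is $|J|=2$. If $\sigma>2g$, it is $|J|=K$. In the latter case $\mu>g$, so $\eta\ge u\ge\sigma/2$ and $D_2=\sigma$.
\end{proof}

\begin{theorem}[the gap is unavoidable]\label{t:lb}
Let $K\ge3$, $m_r=0$, and $m_d=m_c+\delta$, where $\delta\ge1$ is an integer and $m_c\ge2\delta$. Then $(\sigma/2,\dots,\sigma/2)\in\cP(m)$, but every $(R,\dots,R)\in\cC_{\rm G}(m)$ satisfies
\[
R\le\frac\sigma2-\frac{m_c}{20\delta+6}+O(1).
\]
\end{theorem}

\subsection{Discussion}
Formula \eqref{e:DK} separates two kinds of relay gain. Up to $\max\{1,\alpha\}$ GDoF per user, the gain is not divided: each of the $K$ users receives as much as it would with two users. For example, at $\alpha=\frac12$ the IC has $K/2$ GDoF, and one relay with $\beta=\gamma=1$ raises this to $3K/4$. Any gain beyond that level is shared. At $\alpha=\frac12$ and $\beta=\gamma=\frac32$, the sum GDoF is $K+\frac12$. The whole region is invariant under exchanging $\beta$ and $\gamma$.

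For each fixed $K\ge3$, Theorem~\ref{t:lb} shows that the order $1+g/\delta$ in Theorem~\ref{t:g}(b) is optimal and that the outage set in (c) is necessary. We do not determine the best dependence of the gaps on $K$.

\begin{remark}\label{r:clip}
Suppose $R\ge0$ violates each of \eqref{p1}--\eqref{p4} by at most $\Delta$ times the sum of its coefficients. Then $((R_j-3\Delta)^+)_j\in\cP$. For \eqref{p4}, apply the hypothesis to the users whose rate stays positive, or to a pair containing that user if there is only one. In particular, if $n'\ge0$ and $0\le n-n'\le\Delta$ componentwise, then $\cP(n)$ is within $O(\Delta)$ of $\cP(n')$.
\end{remark}

\section{Upper Bounds for the LD-IRC}\label{s:ubld}
Consider the users in $J=\{1,\dots,k\}$. We condition throughout on the other messages and subtract their signals. For sequences of length $N$, write
\[
S=\sum_{j\in J}X_j,\qquad T=H_{n_c}S+H_{n_r}X_r,\qquad B_j=GX_j,\qquad Y_j=B_j+T .
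\]
Put $\phi_j=H(T|W_j)=H(Y_j|W_j)$, and
\[
a=\min\{g_r,\ g+n_s\},\qquad b=\min\{g,\ g-n_c+n_r,\ g_s-n_c\}.
\]

\begin{lemma}\label{l:ub}
The following bounds hold.
\begin{enumerate}
\item[(i)] $H(Y_1)\le Na$.
\item[(ii)] $H(B_2,\dots,B_k|T,W_1)\le N(b+(k-2)g)$ if $k\ge2$.
\item[(iii)] $H(Y_1,\dots,Y_k)\le N(g_s+(k-1)g)$.
\item[(iv)] $H(Y_1)\le Nu$ if $k=1$.
\item[(v)] $H(Y_1)\le\phi_2+N\eta$ if $k=2$ and $\eta<u$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{a:ub}.
\end{proof}

We now derive \eqref{p1}--\eqref{p4}, omitting the $o(N)$ terms in Fano's inequality. Part (iv) gives \eqref{p1}. Parts (i) and (ii) give
\begin{align}
NR_1&\le H(Y_1)-\phi_1\le Na-\phi_1,\label{e:A}\\
N(R_2+\dots+R_k)&\le H(T,B_2,\dots,B_k|W_1)\le\phi_1+N(b+(k-2)g).\label{e:B}
\end{align}
Together with (iii), these yield $\sum_{j\in J}R_j\le\min\{a+b,\ g+g_s\}+(k-2)g$.

If $\eta\ge u$, then \eqref{p2} and \eqref{p3} follow from \eqref{p1} and \eqref{p4}. If $\eta<u$, take $k=2$. Part (v) and its mirror image give
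\begin{equation}\label{e:C}
NR_1\le N\eta+\phi_2-\phi_1,\qquad NR_2\le N\eta+\phi_1-\phi_2 .
\end{equation}
Their sum is \eqref{p2}. Adding \eqref{e:A}, the mirror image $NR_1\le\phi_2+Nb$ of \eqref{e:B}, and the second bound in \eqref{e:C} gives $2R_1+R_2\le a+b+\eta$.

It remains to check that $\min\{a+b,g+g_s\}\le\sigma$, and that $a+b\le\sigma$ when $\eta<u$. We always have $a+b\le\min\{g_r+g_s-n_c,\ g_r+g\}$.
\begin{itemize}
\item If $\mu<n_c$, then also $a+b\le2g-n_c+\mu\le2g$, and so $a+b\le\sigma$.
\item If $\mu\ge n_c$, the last term in $\sigma$ is at least $g+\min\{g_r,g_s\}$, which proves the first claim. Moreover, $\eta_2\ge u$ and $\eta_1\ge\max\{n_r,n_s\}$. Hence $\eta<u$ forces $n_r<n_d$, and then $a+b\le2g\le g+g_s$.
\end{itemize}

Finally, if $n_d=n_c$, then $B_j=0$ and every receiver observes $T$. Part (i) and the proof of (iii) give $N\sum_{j\in J}R_j\le H(T)\le N\min\{g_r,g_s\}=Nu$. This proves the converse of Theorem~\ref{t:ld}.

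\section{Capacity Achieving Scheme for the LD-IRC}\label{s:achld}
Let $n_d\ne n_c$. A linear relay turns the network into an IC of the form
\begin{equation}\label{e:lin}
y_j=Gx_j+A\sum_lx_l .
\end{equation}
For such a pair $(G,A)$, put $D=G+A$ and let $r_G,r_A,r_D$ be the ranks of $G,A,D$. Put also
\begin{align*}
r_Y&=\rk[G\ A],\\
r_P&=\dim G\ker A=\rk[G;A]-r_A,\\
r_H&=\dim(G\ker A+\im A)=\rk\begin{bmatrix}G&A\\A&0\end{bmatrix}-r_A .
\end{align*}

\subsection{The Relay Filter}
Let $z$ denote the unit delay. The relay can realize $A=H_{n_c}+\Phi(z)$ for every polynomial matrix $\Phi$ that satisfies $\Phi(0)=0$ and is supported on the first $n_r$ rows and the first $n_s$ columns.

\begin{proposition}\label{p:relay}
There is such a $\Phi$ for which, over the field $\F_p(z)$,
\[
r_D\ge u,\qquad r_Y+r_P\ge\sigma,\qquad r_H\ge\min\{\eta,u\}.
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{a:relay}.
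\end{proof}

\subsection{The Alignment Scheme}
\begin{proposition}\label{p:align}
Let $G,A$ be matrices over $\F_p$ with $\rk(G+\lambda A)\ge r_G$ for all $\lambda\in\F_p\setminus\{1\}$. Suppose $R\ge0$ satisfies \eqref{p1}--\eqref{p4} with $(u,\eta,\sigma,g)$ replaced by $(r_D,\,r_H,\,r_Y+r_P,\,r_G)$. Then $R$ is approached on the channel \eqref{e:lin} by zero-error linear codes.
\end{proposition}
\begin{proof}
\emph{Encoding at the transmitters}: Over $N$ uses, Tx$j$ sends $P_j\mathbf a_j+C\mathbf b_j+F_j\mathbf c_j$. The private part $\mathbf a_j$, the aligned part $\mathbf b_j$, and the individual part $\mathbf c_j$ have rates $v_j$, $c$, and $f_j$. All columns of the generator matrices are independent. Those of $P_j$ are uniform on $(\ker A)^N$, and those of $C$ and $F_j$ are uniform on the whole input space. The matrix $C$ is shared by all users.

\emph{Decoding at the receivers}: With $\mathbf b'=\sum_{l\ne j}\mathbf b_l$, Rx$j$ observes
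\[
GP_j\mathbf a_j+DC\mathbf b_j+AC\mathbf b'+DF_j\mathbf c_j+\sum_{l\ne j}AF_l\mathbf c_l .
\]
It suffices that this linear map of $(\mathbf a_j,\mathbf b_j,\mathbf b',\mathbf c_1,\dots,\mathbf c_K)$ be injective. For a fixed nonzero argument, its value is uniform on $\mathcal U^N$, where $\mathcal U$ is the sum of the following spaces:
\begin{itemize}
\item $G\ker A$ if $\mathbf a_j\ne0$;
\item $\im D$ if $\mathbf c_j\ne0$, and $\im A$ if $\mathbf c_l\ne0$ for some $l\ne j$;
\item $\im(\lambda D+\lambda'A)$ if $(\mathbf b_j,\mathbf b')=(\lambda\mathbf w,\lambda'\mathbf w)\ne0$;
\item $\im[G\ A]$ if $\mathbf b_j$ and $\mathbf b'$ are linearly independent.
\end{itemize}
There are at most $(p+1)p^{Nc}$ dependent pairs $(\mathbf b_j,\mathbf b')$. The space $G\ker A$ lies in $\im(\lambda D+\lambda'A)$ whenever $\lambda\ne0$, and the images of two non-proportional choices of $(\lambda,\lambda')$ span $\im[G\ A]$. Hence $\mathcal U$ is one of
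\[
G\ker A,\quad \im A,\quad G\ker A+\im A,\quad \im D,\quad \im(G+\lambda A)\ (\lambda\ne1),\quad \im[G\ A].
\]
With $\bar f_j=\sum_{l\ne j}f_l$, the corresponding conditions are
\begin{equation}\label{e:six}
\begin{aligned}
v_j&\le r_P,&c+\bar f_j&\le r_A,&v_j+c+\bar f_j&\le r_H,\\
v_j+c+f_j&\le r_D,&v_j+c&\le r_G,&v_j+2c+f_j+\bar f_j&\le r_Y .
\end{aligned}
\end{equation}
If they hold and all rates are multiplied by $1-\epsilon$, the expected number of nonzero kernel vectors tends to zero. A zero-error code therefore exists.

\emph{Rate allocation}: Counting dimensions gives
\[
r_P\le\min\{r_G,r_D,r_H\},\quad r_D-r_P\le r_A\le r_H,\quad r_D\le r_Y\le r_G+r_A,\quad r_Y+r_P\le r_G+r_H .
\]
Order the users so that $R_1\ge R_2\ge\dots\ge R_K$.

If $R_2>r_G$, take $v_j=r_P$, $c=r_G-r_P$, and $f_j=(R_j-r_G)^+$. Then \eqref{p4} for $J=\{j:R_j>r_G\}$ gives $\sum_jf_j\le r_Y+r_P-2r_G$. This bound, \eqref{p1}, and the relations above give \eqref{e:six}.

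If $R_2\le r_G$, we give rate $R_2$ to every user $j\ge2$. Put $e=(R_1-r_P)^+\le r_A$ and
\[
c=\max\{0,\ R_2-r_P,\ R_2+e-r_H\}.
\]
Since $R_2\le R_1$ and $R_2\le r_H$, we have $c\le\min\{e,R_2\}$. Take $v_1=R_1-e$ and $f_1=e-c$. For $j\ge2$ take $v_j=R_2-c$ and $f_j=0$.

For $j\ge2$, the first five conditions in \eqref{e:six} are immediate. The last is $R_2+e\le r_Y$, which follows from \eqref{p4} if $e>0$ and from \eqref{p1} if $e=0$. For $j=1$, it remains to check that $v_1+c\le\min\{r_H,r_G\}$ and $R_1+c\le r_Y$. This is clear if $c=0$. If $c>0$, then $v_1=r_P$, and there are two possibilities.
\begin{itemize}
\item If $c=R_2-r_P$, then $v_1+c=R_2$, and $R_1+c\le r_Y$ is \eqref{p4}.
\item If $c=R_1+R_2-r_P-r_H$, then $v_1+c=R_1+R_2-r_H$. This is at most $r_H$ by \eqref{p2}, and at most $r_Y+r_P-r_H\le r_G$ by \eqref{p4}. The bound $R_1+c\le r_Y$ is \eqref{p3}.\qedhere
\end{itemize}
\end{proof}

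To combine the two propositions, run the relay filter for $L$ uses and then reset it. This gives a channel of the form \eqref{e:lin} with block triangular Toeplitz matrices $G_L,A_L$ over $\F_p$. By the Smith normal form, each rank divided by $L$ converges to the corresponding rank over $\F_p(z)$.

For $\lambda\ne1$, the diagonal blocks of $G_L+\lambda A_L$ equal $H_{n_d}+(\lambda-1)H_{n_c}$ and have rank $g$. Hence $\rk(G_L+\lambda A_L)\ge Lg=\rk G_L$, and Proposition~\ref{p:align} applies. In \eqref{p2} and \eqref{p3}, replacing $\eta$ by $\min\{\eta,u\}$ does not change $\cP(n)$. So all of $\cP(n)$ is approached by zero-error codes of finite length.

If $n_d=n_c$, a single user achieves $n_d$ directly or $\mu$ by DF, and time sharing gives the simplex. This completes the proof of Theorem~\ref{t:ld}.

\section{Upper Bounds for the Gaussian IRC}\label{s:ubg}
We first make the relay deterministic, using a known representation of Gaussian noise by dithered quantization (see \cite{AT}). A standard Gaussian variable is uniform on $[-\chi,\chi]$ given $\chi$, where $\chi$ has the chi distribution with three degrees of freedom. Let $\zeta$ be uniform on $[0,2\chi)$ given $\chi$. For every real $v$, the point of $\zeta+2\chi\Z$ nearest to $v$ then has the law $\mathcal N(v,1)$.

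We may thus generate each $Y_r[t]$ in this way from an independent pair $(\chi[t],\zeta[t])$, without changing the performance of the code. We condition throughout on these pairs and on the messages outside $J$. Then $X_r$ is a function of the messages in $J$. Given $\lfloor h_sS[t]\rfloor$, the variable $Y_r[t]$ takes at most $2+1/(2\chi[t])$ values, so
\begin{equation}\label{e:F2}
H\big(Y_r[t]\,\big|\,\lfloor h_sS[t]\rfloor\big)=O(1).
\end{equation}

Next, define
\[
T=\lfloor h_cS+h_rX_r\rfloor,\qquad B_j=\lfloor(h_d-h_c)X_j\rfloor,\qquad \hat Y_j=B_j+T .
\]
After the known signals are subtracted, $Y_j=\hat Y_j+E_j+Z_j$, where $E_j$ is a function of the messages with entries in $[0,2)$. Replacing $Y_j$ by $\hat Y_j$ in Fano's inequality therefore costs at most $h(E_j+Z_j)-h(Z_j)=O(N)$ per receiver. We also use the standard maximum entropy bound: for $U\in\Z^N$, $\ell\ge0$, and any function $\psi$,
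\begin{equation}\label{e:F1}
\mathbb E\|U-\psi(V)\|^2\le N4^\ell\quad\Longrightarrow\quad H(U|V)\le N(\ell+O(1)).
\end{equation}

The proof in Appendix~\ref{a:ub} now applies to $\hat Y_j$, with $m$ in place of $n$ and $\langle X\rangle_\ell=\lfloor2^\ell X\rfloor$. A term ``occupies $\ell$ levels'' if its root mean square is $O(2^\ell)$, and a signal is ``determined'' if it is known up to an error with root mean square $O(1)$. Both acquire a factor $k$ when a sum over $J$ is involved. Facts (F1) and (F2) of that appendix become \eqref{e:F1} and \eqref{e:F2}.

Each part of Lemma~\ref{l:ub} uses these facts $O(1)$ times at a cost of $O(N\log(2k))$, and at most $k$ further times at a cost of $O(N)$. So the lemma holds with an additive error $O(Nk)$. The argument of Section~\ref{s:ubld} and Remark~\ref{r:clip} then give Theorem~\ref{t:g}(a).

For $\delta=0$, the same argument gives $\sum_{j\in J}R_j\le u+O(|J|)$ for every $J$. Direct transmission, DF \cite{CEG}, and time sharing achieve the simplex. This proves (d). Theorem~\ref{t:lb} is proved in Appendix~\ref{a:lb}.

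\section{Achieving Schemes for the Gaussian IRC}\label{s:achg}
\subsection{Building Blocks}
Put $\kappa=\log K+\omega+6$, with $\omega=0$ in the proof of part (b). Transmission takes place in blocks of $N$ uses, and $N\to\infty$ while the number of blocks is fixed. By the Minkowski--Hlawka theorem \cite{Cas}, there is a lattice $\Lambda\subset\mathbb R^N$ with packing density at least $2^{-N}$. Scale it to have minimum distance $\sqrt N$.

A \emph{layer} is an interval $[a,b]$ of levels. A signal in this layer is a point of $2^{a+\kappa}\Lambda$ with norm at most $2^{b-\kappa}\sqrt N$. Layers of length at most $2\kappa+1$ are left empty. The transmit layer at \emph{depths} $(s,t]$ is $[-t,-s]$. Over a link of gain $2^\ell$ it arrives in $[\ell-t,\ell-s]$.

\begin{lemma}\label{l:lat}
Let $w>0$, let $p>2^{w+1}$ be prime, and let $p^k<2^{wN}$. There is a homomorphism $\Lambda\to\F_p^k$ under which every vector has a preimage of norm at most $2^{w+1}\sqrt N$.
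\end{lemma}
\begin{proof}
By averaging, some ball of radius $2^w\sqrt N$ contains a set $\mathcal B$ of at least $2^{wN}$ lattice points. They are distinct modulo $p\Lambda$. A random linear map $\Lambda/p\Lambda\to\F_p^k$ identifies each pair of them with probability $p^{-k}$. By Cauchy--Schwarz, some map sends $\mathcal B$ onto at least $|\mathcal B|^2/(|\mathcal B|+|\mathcal B|^2p^{-k})>p^k/2$ values. This map sends $\mathcal B-\mathcal B$ onto $\F_p^k$.
\end{proof}

Fix a large prime $p$, and let $M$ be the largest integer with $p^M<2^N$. By the lemma, a layer $[a,b]$ carries $\lfloor b-a-2\kappa-1\rfloor^+$ \emph{units} of $M$ symbols each. A unit is asymptotically one bit per channel use. Layers of equal length use the same homomorphism, so symbols add when such layers are superposed.

If each of the $K+1$ nodes sends signals in disjoint layers below level $a$, their total norm is at most $2(K+1)2^{a-\kappa}\sqrt N\le2^a\sqrt N/16$. In particular, the power constraints hold. A point of $2^{a+\kappa}\Lambda$, even if attenuated by up to $2^{-\omega}$, is recovered exactly under any disturbance of norm at most $16\cdot2^a\sqrt N$. Hence, when the arriving layers coincide or are disjoint, a node can decode and subtract the sum in each layer above level $0$, from the top down.

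We call a scheme \emph{layered} if it has the following three properties.
\begin{itemize}
\item All transmitters use one partition of the depths $(0,g_s]$ into layers, with boundaries at $m_c$ and $m_d$.
\item The relay acts only on the layer sums that reach it above level $0$.
\item Whenever all noise vectors have norm at most $4\sqrt N$, each receiver finds its message and the exact sum of the signals that arrive above level $0$.
\end{itemize}
The Gaussian noise satisfies this bound with probability tending to one.

\subsection{Emulation of the LD-IRC}
\begin{proposition}\label{p:emul}
If $\delta>0$, every point of $\cP(m)$ is achieved up to $O((1+g/\delta)\kappa)$ per user by a layered scheme. This also holds for $m_d<0$ if $\cP$ is evaluated with $m_d$ replaced by $0$.
\end{proposition}
\begin{proof}
Let $\Gamma=\delta\Z+\{0,m_d,m_r,m_d-m_s\}$. At the receivers, cut $[0,g]$ at the points of $\Gamma$, and add the layer $[g,m_r]$ if $m_r>g$. At the transmitters, cut $[-g,0]$ at the points of $\Gamma-m_d=\Gamma-m_c$, and add the layer $[-m_s,-g]$ if $m_s>g$. The relay transmits so as to arrive in the receiver layers inside $[0,m_r]$.

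Over a direct or cross link, every transmit layer arrives either exactly in a receiver layer or below level $0$. Let $n_d,n_c,n_r$ count the units of the receiver layers below $m_d,m_c,m_r$, respectively. Let $n_s$ count the units of the transmit layers above $-m_s$. Successive decoding then turns each block into one use of $M$ parallel copies of the LD-IRC with parameters $n$, and $n$ does not depend on $N$.

There are $O(1+g/\delta)$ layers, so each entry of $n$ falls short of the corresponding entry of $m$ by $O((1+g/\delta)\kappa)$. If $n_d=n_c$, then periodicity of $\Gamma$ forces $n_d=n_c=0$, and $\cP(n)$ lies in the simplex of Theorem~\ref{t:ld}. In either case the finite codes of Section~\ref{s:achld} approach $\cP(n)$. Remark~\ref{r:clip} finishes the proof.
\end{proof}

This proves Theorem~\ref{t:g}(b). The rest of the section shows that $O(1)$ layers suffice for regular gains.

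\subsection{Reduction to a Weak Relay}
Let $\ell_1,\ell_2,f_1,\dots,f_K\ge0$, and put $\ell=\ell_1+\ell_2$ and $f=\sum_jf_j$. Assume that
\begin{equation}\label{e:peel}
\ell\le m_c,\quad \ell_1\le m_s,\quad \ell_2\le m_r,\quad \ell_1+f\le(m_r-g)^+,\quad \max\{\ell_2,f\}\le(m_s-g)^+ .
\end{equation}
Define the residual channel
\[
m'=\big(m_d-\ell,\ \ m_c-\ell,\ \ \min\{m_r+\ell_1,g\}-\ell,\ \ \min\{m_s+\ell_2,g\}-\ell\big).
\]
Primes refer to this channel. It has the same $\delta$, and $m_r',m_s'\le g'=g-\ell$.

\begin{proposition}\label{p:peel}
Let $\theta\le1-2^{-\omega}$. Suppose a layered scheme achieves $R'$ on $m'$, and has a boundary at depth $m_c'+\ell_2$ if this depth is less than $g'$. Then the rates $(R_j'+\ell+f_j-O(\kappa))^+$ are achievable on $m$.
\end{proposition}
\begin{proof}
Divide time into many frames, each holding one codeword of the given scheme. By time sharing we may assume that at most one $f_j$ is positive.

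\emph{Encoding at the transmitters}: Each user sends the following signals.
\begin{itemize}
\item CF data at depths $(0,\ell_1]$.
\item The given scheme at depths $(\ell_1,g-\ell_2]$.
\item Further data at depths $(g-\ell_2,g]$, cut at $m_c$ if $m_c$ lies inside.
\end{itemize}
The signal at depths $(m_c-\ell_2,m_c]$ then consists of whole layers. Call it the CN part. A scaled copy of the CN part of the \emph{next} frame is sent at depths $(g,g+\ell_2]$. The user with $f_j>0$ adds DF data in the two layers $(m_c-\ell_2,m_c]$ and $(g+\ell_2,m_s]$. Their total length is $m_s-g\ge f$.

\emph{Operation of the relay}: The relay knows the sum of the CN parts from the previous frame and subtracts it. The remaining layers coincide or are disjoint, so it decodes all of them above its noise level. It sends three signals.
\begin{itemize}
\item The relay signal of the given scheme, arriving with gain $2^{m_r'+\ell_2}$.
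\item The sum of the CN parts multiplied by $-h_c/h_r$. Its power is small enough because $\ell_2\le m_r$.
\item The DF data and the sum of the CF lattice points of the previous frame, in a layer arriving in $[g,m_r]$.
\end{itemize}
A sum of $K$ lattice points of norm at most $r\sqrt N$ takes at most $(2Kr+1)^N$ values. By \eqref{e:peel}, the last layer is thus long enough once the CF and DF rates are lowered by $O(\kappa)$.

\emph{Decoding at the receivers}: Rx$j$ first decodes and removes the layer $[g,m_r]$ in all frames. It then subtracts the DF signals and $h_c$ times the sum of all CF signals. Its own CF signal is left with gain $|h_d-h_c|\ge2^{g-\omega}$, and everything else arrives below level $g-\ell_1$. So it decodes and removes that signal.

After division by $2^{\ell_2}$, the remainder is the output of the channel $m'$ with a disturbance of norm at most $4\sqrt N$. Rx$j$ runs the given decoder. It subtracts the signals that arrived above level $\ell_2$, and also the remaining contributions of its own residual codeword, which it now knows. The CN parts of the other users have been cancelled by the relay. Above level $0$, only the own data at depths $(g-\ell_2,g]$ remain, with gain $h_d-h_c$ down to depth $m_c$ and gain $h_d$ below it. These are decoded successively.
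\end{proof}

\begin{lemma}\label{l:red}
For every $R\in\cP(m)$ there are parameters satisfying \eqref{e:peel} and a point $R'\in\cP(m')$ with $R_j\le R_j'+\ell+f_j$ for all $j$. Moreover, $m_c'=(2g-\sigma)^+$ or $\max_jR'_j=u'$.
\end{lemma}
\begin{proof}
See Appendix~\ref{a:red}.
\end{proof}

\subsection{Schemes for the Residual Channel}
It remains to achieve $R'$ on $m'$ up to $O(\kappa)$. We drop the primes, so that $m_r,m_s\le g$ and $\sigma=2g-m_c$. If $\min\{m_d,m_c\}<3\delta$, then $g<4\delta$ and Proposition~\ref{p:emul} suffices. The additional boundary in Proposition~\ref{p:peel} is obtained by adding one residue to $\Gamma$.

Now let $\min\{m_d,m_c\}\ge3\delta$ and order the rates. It is enough to achieve $(R_1,R_2,\dots,R_2)$. By \eqref{p1}--\eqref{p4}, the pair $(R_1,R_2)$ is dominated by a convex combination of $(\sigma/2,\sigma/2)$ and the points
\begin{align}
&(m_d,\,e),\quad(m_c+e,\,2\delta-e),\qquad e=\min\{\eta-m_c,\delta\},&&\text{if }m_d>m_c,\label{e:wi}\\
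&(u,\,m_c-u),&&\text{if }m_d<m_c.\label{e:si}
\end{align}
If $R_1=u$, the first point in the relevant line suffices. By Lemma~\ref{l:red}, the symmetric point is therefore needed only when $2^{m_c/2}$ equals the number $Q$ of the original channel. Time sharing is performed after Proposition~\ref{p:peel} has been applied to each point.

We use the depth windows
\[
I_1=(0,\delta],\qquad I_2=(\delta,2\delta],\qquad I_3=(m_c-\delta,m_c],\qquad I_4=(g-\delta,g].
\]
Write $I_i(s,t]$ for the slice of $I_i$ at offsets $(s,t]$ from its top. Each scheme below has $O(1)$ layers, and hence loses $O(\kappa)$.

\subsubsection*{Scheme WI, for \eqref{e:wi}}
Here $\eta_1=m_c+(m_r-m_c)^++(m_s-m_c)^+$ and $\eta_2=m_c+(\mu+\delta-m_c)^+$. So we can write $e=e_r+e_s$ with $0\le e_r\le(m_r-m_c)^+$ and $0\le e_s\le(m_s-m_c)^+$, and we have $\mu\ge m_c-\delta+e$ if $e>0$. These inequalities let the relay hear and reach all the levels used below.

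Cut $I_1$ and $I_2$ at offsets $\delta-e$ and $\delta-e_r$. Cut $I_3$ and $I_4$ at offsets $e_s$ and $e$. The depths between $I_2$ and $I_3$ form one layer. Choose $b\in\{0,\delta-e\}$.
\begin{itemize}
\item Tx1 sends new data in every layer, except that $I_2(0,b]$ repeats $I_3(e,e+b]$.
\item Tx$j$, $j\ge2$, sends new data in $I_1(0,b]$ and $I_4(0,e+b]$. In $I_1(\delta-e,\delta-e_r]$ it repeats its symbols from $I_4(0,e_s]$ of the previous block.
\item The relay sends the negative of the previous sum in $I_4(0,e_s]$, arriving in $[m_c-\delta+e_r,\,m_c-\delta+e]$. It also sends the previous symbols of $I_3(e_s,e]$, arriving in $[m_c,m_c+e_r]$.
\end{itemize}
At a receiver, the own $I_2$ coincides with the interfering $I_1$, and the own $I_4$ coincides with the interfering $I_3$.

At Rx1, the first relay signal cancels the repeated symbols of the other users. What remains of the two relay signals consists of Tx1's own symbols from the previous block, which Rx1 already knows. So Rx1 loses only $I_2(0,b]$.

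At Rx$j$, $j\ge2$, the two own slices in $I_1$ are free of interference and deliver $b+e_s$ bits. The second relay signal and Tx1's copy in $I_2(0,b]$ also arrive free of interference. They remove the interference from the own $I_4(e_s,e+b]$, which delivers $e_r+b$ bits. The rates are $(m_d-b,\ e+2b)$, as required.

The additional boundary in Proposition~\ref{p:peel} is obtained by cutting $I_3$ and $I_4$ once more and lowering the affected rates by $O(\kappa)$. It is never needed when $m_d<m_c$.

\subsubsection*{Scheme SI, for \eqref{e:si}}
Put $e=u-m_d\in[0,\delta]$. Cut $I_1$ and $I_2$ at offset $\delta-e$, and cut $I_4=(m_d,m_c]$ at offset $e$. The depths between $I_2$ and $I_4$ form one layer.
\begin{itemize}
\item Tx1 sends new data at depths $(0,m_d+e]$, and repeats $I_2(0,\delta-e]$ in $I_4(e,\delta]$.
\item Tx$j$, $j\ge2$, sends new data in $I_1(0,\delta-e]$.
\item The relay forwards the previous symbols of $I_4(0,e]$, arriving in $[m_d,m_d+e]$.
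\end{itemize}
At Rx1, the own signal, the relay signal, and the interference occupy disjoint levels. At Rx$j$, the own signal meets only Tx1's slice $I_2(0,\delta-e]$, whose copy arrives free of interference. The rates are $(m_d+e,\ \delta-e)$, as required.

\subsubsection*{Scheme for the symmetric point}
Each user sends data in the layer at depths $(0,m_c/2]$. If $m_d>m_c$, it also sends data in $I_4$, which may be cut once. After division by $2^{g-m_c}$, a receiver observes
\[
y=Q2^\kappa(\lambda+\theta\lambda')+z,\qquad\|z\|\le5\sqrt N .
\]
Here $\lambda$ and $\lambda'$ are, in some order, its own lattice point and the sum of those of the other users. Both have norm at most $KQ2^{-2\kappa}\sqrt N$.

The planar lattice $\{(Q(a\theta-b),\,a/Q):a,b\in\Z\}$ has determinant $1$. By regularity and $\theta\ge1/Q$, its nonzero vectors have maximum norm at least $2^{-\omega}$. By Minkowski's second theorem \cite{Cas}, the product of its two successive minima in this norm is at most $1$. So it contains two independent vectors of norm at most $2^\omega$. For each of the two corresponding pairs $(a,b)$,
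\[
\Big\|\frac{ay}{Q2^\kappa}-(a\lambda+b\lambda')\Big\|\le2^\omega\big(K2^{-2\kappa}+5\cdot2^{-\kappa}\big)\sqrt N<\tfrac12\sqrt N .
\]
The receiver decodes both combinations, solves for $\lambda$ and $\lambda'$, and then decodes $I_4$ if it is used. The rate is $m_c/2+g-m_c=\sigma/2$, up to $O(\kappa)$. This proves the first claim of Theorem~\ref{t:g}(c).

\subsubsection*{Size of the outage set}
We return to the original channel. For $\theta\in[2^{-k-1},2^{-k}]$, the number $Q$ stays in an interval $[Q_0,2Q_0]$. A pair $(a,b)$ that violates regularity has $a\le2^{1-\omega}Q_0$. It also has $b\le a\theta+\frac12$, and hence $1\le b\le2^{1-k}a$. It excludes an interval of length at most $2^{1-\omega}/(aQ_0)$.

The total excluded length is therefore at most $8\cdot2^{-2\omega-k}$. The condition $\theta\le1-2^{-\omega}$ excludes a further length $2^{-\omega}$, and only for $k=0$. This completes the proof of Theorem~\ref{t:g}.

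\appendices
\section{Proof of Lemma~\ref{l:ub}}\label{a:ub}
Write $\langle X\rangle_\ell=H_\ell X$ for the top $\ell$ levels of $X$. We use two facts about the model.
\begin{enumerate}
\item[(F1)] If a signal is known except for a term that occupies $\ell$ levels, its conditional entropy is at most $\ell$ per channel use.
\item[(F2)] $Y_r[t]$ is determined by $\langle S[t]\rangle_{n_s}$.
\end{enumerate}
The past of $Y_r$ gives $X_r[t]$, and then $T[t]$ determines $\langle S[t]\rangle_{n_c}$. Hence, for $\ell\ge\max\{n_c,n_s\}$,
\begin{equation}\label{e:causal}
H(\langle S\rangle_\ell|T)\le\sum_tH\big(\langle S[t]\rangle_\ell,Y_r[t]\,\big|\,T[t],Y_r[1],\dots,Y_r[t-1]\big)\le N(\ell-n_c).
\end{equation}

(i) The signal $Y_1$ occupies $g_r$ levels. Also $H(Y_r)\le Nn_s$, and given $Y_r$ the unknown part of $Y_1$ occupies $g$ levels.

(ii) Each of $B_3,\dots,B_k$ occupies $g$ levels. Given these and $W_1$, the signal $B_2$ is determined by $\langle S\rangle_g$. The entropy $H(\langle S\rangle_g|T)$ is at most $Ng$. It is at most $N(g-n_c+n_r)$, because $T$ reveals $\langle S\rangle_{n_c}$ up to a term occupying $n_r$ levels. It is at most $N(g_s-n_c)$ by \eqref{e:causal}.

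(iii) The signals $\langle S\rangle_{g_s},B_2,\dots,B_k$ determine $Y_r$, $X_r$, $T$, and $B_1$, and hence all outputs.

(iv) Here $Y_1=\langle X_1\rangle_{n_d}+\langle X_r\rangle_{n_r}$. It occupies $\max\{n_d,n_r\}$ levels and is determined by $\langle X_1\rangle_{\max\{n_d,n_s\}}$.

(v) For $V=\langle X_1\rangle_\ell$, independence of the messages gives $H(V)=H(V|W_2)\le\phi_2+H(V|T,W_2)$. Therefore
\begin{equation}\label{e:V}
H(Y_1)-\phi_2\le H(V|T,W_2)+H(Y_1|V).
\end{equation}
Take $\ell=\max\{n_c,n_s\}$. By \eqref{e:causal} and (F1), the right side is at most
\[
N\big(\ell-n_c+\max\{n_d-\ell,\,n_c,\,n_r\}\big)=N\eta_1 .
\]
If $\mu>n_c$, then $\eta_2\ge u>\eta$, so $\eta=\eta_1$ and we are done. Otherwise we show that the right side of \eqref{e:V} can be made at most $N\eta_2$.
\begin{itemize}
\item If $\mu=n_r\le n_c$, take $\ell=n_c-n_r$. Then $(T,W_2)$ determines $V$, and $H(Y_1|V)\le N\max\{n_d-\ell,\,n_c\}\le N\eta_2$.
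\item If $\mu=n_s\le n_c$, take $\ell=n_c$. The first term in \eqref{e:V} vanishes by \eqref{e:causal}. Reveal $\langle X_2\rangle_{n_s}$, which together with $V$ determines $Y_r$ and $X_r$. This gives $H(Y_1|V)\le N(n_s+\max\{n_d-n_c,\,n_c-n_s\})\le N\eta_2$.
\end{itemize}

\section{Proof of Proposition~\ref{p:relay}}\label{a:relay}
We use the standard formula, valid over any field,
\begin{equation}\label{e:gen}
\max_X\rk(M+BXE)=\min\{\rk[M\ B],\ \rk[M;E]\}.
\end{equation}
The upper bound is clear. If $\rk M$ is below both terms, pick a column of $B$ outside the column space of $M$ and a row of $E$ outside its row space. Adding their product to $M$ raises its rank by one and leaves the right side unchanged. Repeating this step gives equality.

We construct a matrix $A$ that is polynomial in free variables and equals $H_{n_c}$ when they vanish, with $A-H_{n_c}$ supported on the first $n_r$ rows and $n_s$ columns. Ranks over the field of rational functions in these variables are at least the ranks at any specialization. At the end, substitute $z^{L^i}$ for the $i$th variable, with $L$ large. This keeps finitely many given minors nonzero, so it preserves all the ranks involved, and it gives $\Phi(0)=0$.

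Note that $G$ maps the inputs whose top $k$ levels vanish onto the lowest $(g-k)^+$ output levels. Transposition exchanges $n_r$ and $n_s$, and it preserves $r_D$, $r_Y+r_P$, and $r_H$.

\subsection{The case $\mu\le n_c$}
By transposition, assume $\mu=n_s$. Let $A=H_{n_c}+X$, where all entries of $X$ in the permitted block are free. The kernel of $A$ contains all inputs whose top $n_c$ levels vanish. Hence $G\ker A\supseteq\im H_{g-n_c}$ and $r_P\ge g-n_c$. Formula \eqref{e:gen} gives
\begin{align*}
r_D&=\rk(H_{n_d}+X)=\min\{\max\{n_d,n_r\},\max\{n_d,n_s\}\}=u,\\
r_Y&=\min\{g_r,\ g+n_s\},\\
r_H&\ge\rk[H_{g-n_c}\ A]=\min\big\{\max\{g-n_c,n_c,n_r\},\ n_s+\max\{g-n_c,n_c-n_s\}\big\}=\eta .
\end{align*}
Since $g_s=g$, we also get $r_Y+r_P\ge\sigma$.

\subsection{The case $\mu>n_c$}
Put $\rho=\max\{n_c,\mu-g\}\le\mu$. Let $A=UV$, where $U$ is $q\times\rho$ with its first $n_r$ rows free and $V$ is $\rho\times q$ with its first $n_s$ columns free. All other entries are zero. The specializations of $A$ are all matrices of rank at most $\rho$ in the permitted block. One of them is $H_{n_c}$, and we translate the variables so that it corresponds to the origin. We have $r_A=\rho$.

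Placing ones at the positions $(g+i,g+i)$, $1\le i\le\mu-g$, shows that $r_D\ge\max\{g,\mu\}=u$. Placing ones at $(g+i,i)$, $1\le i\le\min\{\rho,n_r-g\}$, shows that $r_Y\ge\min\{g+\rho,g_r\}$. By transposition, $\rk[G;A]\ge\min\{g+\rho,g_s\}$. Thus
\[
r_Y+r_P\ge\min\{2g+\rho,\ g+g_r,\ g+g_s,\ g_r+g_s-\rho\}.
\]
The first term is at least $g+\min\{g_r,g_s\}$. The last equals $g_r+g_s-n_c$ or $g+\max\{g_r,g_s\}$, according to the value of $\rho$. So $r_Y+r_P\ge\sigma$.

Finally, $r_H=\dim(G\ker V+\im U)$. Applying \eqref{e:gen} first to $U$ and then to $V$ gives
\[
r_H=\rk\begin{bmatrix}G&U\\V&0\end{bmatrix}-\rho=\min\big\{g+\rho,\ g_r,\ g_s,\ \max\{g,n_r+n_s\}-\rho\big\}.
\]
The first three terms are at least $u$. The last equals $\eta_1$ if $\rho=n_c$, and it is at least $u$ if $\rho=\mu-g$. Hence $r_H\ge\min\{\eta,u\}$.

\section{Proof of Theorem~\ref{t:lb}}\label{a:lb}
The proof is a finite-SNR version of the sumset arguments of \cite{EO,WSV}. Here $u=m_d$, $\eta=m_c$, and $\sigma=m_c+2\delta$, so the symmetric point lies in $\cP(m)$.

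Put $\epsilon=\sigma/2-R$, take $J=\{1,2,3\}$, and let $U_j=\lfloor h_cX_j\rfloor$. These three vectors are independent. Since $h_r=1$, the vector $\hat Y_1$ of Section~\ref{s:ubg} differs from $Y'=\lfloor h_dX_1\rfloor+U_2+U_3$ by a term with root mean square $O(1)$. Hence
\[
NR\le I(W_1;Y')+O(N)\le Nm_d-H(U_2+U_3)+O(N).
\]
The entries of $\lfloor h_dX_1\rfloor-2^\delta U_1$ lie in $\{0,\dots,2^\delta-1\}$. By data processing, we therefore also have
\begin{equation}\label{e:dil}
N(R-\delta)\le I(U_1;2^\delta U_1+U_2)+O(N)\le H(U_1)+O(N).
\end{equation}
The same bounds hold for every ordering of the three users. Put $L=\min_jH(U_j)$ and $E=\max_{i\ne j}H(U_i+U_j)-L$. The bounds above give $E\le2N\epsilon+O(N)$.

We use the entropic Ruzsa triangle inequality: if $C$ is independent of $(A,B)$, then
\[
H(A-B)\le H(A-C)+H(C-B)-H(C).
\]
It follows from submodularity, since $(A-C,C-B)$ and $(A,B)$ each determine $A-B$ and together determine $C$. For distinct $i,j,l$, data processing gives
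\[
H(U_i+U_j+U_l)\le H(U_i+U_j)+H(U_j+U_l)-H(U_j)\le L+2E .
\]
The triangle inequality then gives, in turn,
\begin{align*}
H(U_i-U_j)&\le H(U_i+U_l)+H(U_l+U_j)-H(U_l)\le L+2E,\\
H(2U_i+U_j)&\le H(U_i-U_l)+H(U_i+U_j+U_l)-H(U_l)\le L+4E,\\
H(2U_i-U_j)&\le H(2U_i+U_l)+H(U_l+U_j)-H(U_l)\le L+5E,\\
H(2^{k+1}U_i+U_j)&\le H(2U_i-U_l)+H(2^kU_l+U_j)-H(U_l)\le H(2^kU_l+U_j)+5E .
\end{align*}
By induction, $I(U_1;2^\delta U_1+U_2)=H(2^\delta U_1+U_2)-H(U_2)\le(5\delta+1)E$. Now \eqref{e:dil} yields $m_c/2-\epsilon\le(5\delta+1)(2\epsilon+O(1))$, which is the claim.

\section{Proof of Lemma~\ref{l:red}}\label{a:red}
Order the rates, and put $f_j=(R_j-g)^+$ and $R_j'=(\min\{R_j,g\}-\ell)^+$. Since $m_r',m_s'\le g'$, we have
\[
u'\le g',\qquad\sigma'=2g'-m_c',\qquad\eta'\ge\max\{m_c',\,g'-m_c'\}.
\]
Hence $(u',0,\dots,0)\in\cP(m')$, and \eqref{p4} for $m'$ follows from its cases with $|J|=2$. It therefore suffices to check that $R_1'\le u'$ and, if $R_2'>0$, that the two-user inequalities hold for $(R_1',R_2')$.

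\subsection{The case $\mu\le g$}
Here $f=0$. Take
\[
\ell_1=\min\{m_c,m_s,(m_r-g)^+\},\qquad\ell_2=\min\{m_c,m_r,(m_s-g)^+\}.
\]
At most one of these is positive, and \eqref{e:peel} holds. Moreover $\sigma=2g-m_c+\ell$, so $m_c'=2g-\sigma$ and $\sigma'=\sigma-2\ell$.

Since $\mu'\ge\mu-\ell$, we have $u'\ge u-\ell$ and $\eta_2'\ge\eta_2-\ell$. If $\max\{m_r,m_s\}\ge g$, then $\max\{m_r',m_s'\}=g'$, and so $\eta_1'\ge g'\ge u-\ell$. Otherwise $m'=m$. In both cases $\eta'\ge\min\{\eta,u\}-\ell$. Since $R$ satisfies \eqref{p2} and \eqref{p3} with $\min\{\eta,u\}$ in place of $\eta$, the required inequalities follow.

\subsection{The case $\mu>g$}
Here $u=\mu$ and $\sigma=\min\{m_r+m_s-m_c,\ g+\mu\}$. We have $f\le\mu-g$, by \eqref{p1} if at most one rate exceeds $g$ and by \eqref{p4} otherwise. Take
\[
\ell_2=\min\{m_c,\,m_s-g\},\qquad\ell_1=\min\{m_c-\ell_2,\ m_r-g-f\}.
\]
Then \eqref{e:peel} holds, $m_r'=m_s'=u'=g'$, and $\eta'\ge g'$. The only inequality left to check is
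\[
\min\{R_1,g\}+\min\{R_2,g\}\le\sigma'+2\ell=2g-m_c+\ell .
\]
This is trivial if $\ell=m_c$. Otherwise the right side equals $m_r+m_s-m_c-f\ge\sigma-f$, and the inequality follows from \eqref{p4} with $J=\{1,2\}\cup\{j:R_j>g\}$.

Finally, if $f>0$ then $R_1'=u'$. If $f=0$, then $m_c'=(2g+m_c-m_r-m_s)^+=(2g-\sigma)^+$.

\end{document}
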